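\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{enumitem}
\setenumerate{label=$(\roman*)$}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand\reg{\mathrm{reg}_e}
\newcommand\tomega{\widetilde{\omega}}
\newcommand\Pl{\mathrm{Pl}_n}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Pro{\mathbb{P}}
\newcommand\OP{O_{\Pro}}
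\newcommand\ii{\mathrm{i}}
\newcommand\m{\mathfrak{m}}
\newcommand\er{\mathcal{E}}
\newcommand\cov{\mathcal{C}}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\Cov{Cov}
\DeclareMathOperator\Var{Var}

\title{Sharp rate of convergence for regularisation of large partitions under the Plancherel measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rostam proved that the $e$-regularisation of a Plancherel partition of $n$ has a limit shape. We determine the uniform distance to this shape, up to an error of order $n^{-1/2}$ in probability. The leading term is $\frac{\kappa_e}{\pi}\frac{\log n}{\sqrt n}$ for an explicit constant $\kappa_e\in(1,\sqrt2]$, and for $e\geq3$ the fluctuations are half-normal. We also prove central limit theorems for the rim at a given point and for the length of the first column.
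\end{abstract}

\section{Introduction}

A \textbf{partition} of $n$ is a non-increasing sequence of positive integers with sum $n$. Partitions label the irreducible complex representations of the symmetric group $\mathfrak S_n$. In characteristic $p$ the labels are the \textbf{$\boldsymbol p$-regular} partitions, those in which each part occurs fewer than $p$ times. James~\cite{james} attached to every partition $\lambda$ a $p$-regular one, which labels a composition factor of the reduction modulo $p$ of the representation labelled by $\lambda$. His construction makes sense for any integer $e\geq2$ in place of $p$, and produces the \textbf{$\boldsymbol e$-regularisation} $\reg(\lambda)$.

\medskip
The \emph{Plancherel measure} $\Pl$ gives to $\lambda$ the weight $(\dim\lambda)^2/n!$. By the theorem of Kerov--Vershik~\cite{kv} and Logan--Shepp~\cite{ls}, the rescaled rim $\tomega_\lambda$ of the Young diagram then converges to a curve $\Omega$. Rostam~\cite{rostam} proved that $\tomega_{\reg(\lambda)}$ converges as well, uniformly in probability, to a \emph{shaking} $\Omega_e$ of $\Omega$. To describe it, let $\alpha\coloneqq1-2/e$. If the line $y=\alpha x+h$ crosses the curve of $\Omega$ at two abscissae $x_-<x_+$, then:
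\begin{equation}\label{eq:Omegae}
\Omega_e(x)=\alpha x+h\qquad\text{for}\qquad x=\frac{eh}2-(x_+-x_-).
\end{equation}
This defines $\Omega_e$ to the left of $s_e\coloneqq\frac{2e}\pi\sin\frac\pi e$, and $\Omega_e(x)=x$ for $x\geq s_e$. Rostam also showed that the first column $\reg(\lambda)'_1$ has length $(s_e+o(1))\sqrt n$ in probability. To our knowledge, no rate of convergence and no fluctuation result is known for $\reg(\lambda)$.

\medskip
The fluctuations of $\tomega_\lambda$ itself are \emph{logarithmically correlated}: see Kerov's central limit theorem~\cite{io} and the pointwise theorem of Bogachev--Su~\cite{bs}. The extremes of Gaussian fields of this kind are well understood~\cite{drz,madaule}. For eigenvalue counting functions, the maximal deviation was found to first order for unitarily invariant Hermitian matrices by Claeys--Fahs--Lambert--Webb~\cite{cflw}, and up to a tight error for circular ensembles by Chhaibi--Madaule--Najnudel~\cite{cmn}. We shall see that regularisation combines the fluctuations of two distant parts of the rim. This changes both the leading constant and the lower order terms.

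\bigskip
Here is our main result. The symbol $\OP(1)$ stands for a tight sequence of random variables, and $\xi_n$ for a standard Gaussian variable defined on an extension of the probability space. Let $\theta_e$ be the unique solution in $(\frac\pi e,\pi]$ of the first equation below, and define $\kappa_e$ by the second one:
\begin{equation}\label{eq:kappa}
\sin\theta_e-\Bigl(\theta_e-\frac\pi e\Bigr)\cos\theta_e=\frac\pi e,\qquad\qquad\kappa_e\coloneqq\sqrt{1+\Bigl(\frac{e\theta_e}\pi-1\Bigr)^2}.
\end{equation}

\begin{theoremintro}\label{th:A}
Let $e\geq2$, let $\lambda$ have law $\Pl$ and let $d_n\coloneqq\sqrt n\,\sup_\R\lvert\tomega_{\reg(\lambda)}-\Omega_e\rvert$. Then $d_n/\log n$ converges in probability to $\kappa_e/\pi$. More precisely:
\begin{enumerate}
\item if $e=2$ then $\kappa_2=\sqrt2$ and
\[
d_n=\frac{\sqrt2}\pi\Bigl(\log n-\frac{15}2\log\log n\Bigr)+\OP(1);
\]
\item if $e\geq3$ then
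\[
d_n=\frac{\kappa_e}\pi\log n-\frac{15\kappa_e-4}{2\pi}\log\log n+\frac2\pi\sqrt{\log\log n}\;|\xi_n|-\frac3{2\pi}\log\log\log n+\OP(1).
\]
\end{enumerate}
\end{theoremintro}

The constant $\kappa_e$ is the supremum of the standard deviations in the next statement. With the notation of~\eqref{eq:Omegae}, let:
\begin{equation}\label{eq:weights}
p_\pm\coloneqq\frac e2\bigl|\Omega'(x_\pm)-\alpha\bigr|,\qquad\qquad w_\pm\coloneqq\frac{p_\mp}{p_-+p_+-p_-p_+}.
\end{equation}

\begin{theoremintro}\label{th:B}
Let $e\geq2$ and let $x\in(-2,s_e)$ be as in~\eqref{eq:Omegae}, with $x_+\neq2$. Under $\Pl$, the variable
\[
\pi\sqrt{\frac n{\log n}}\,\bigl(\tomega_{\reg(\lambda)}(x)-\Omega_e(x)\bigr)
\]
converges in law to a centred Gaussian, of variance $w_-^2+w_+^2$ if $x_+<2$ and of variance $1$ if $x_+>2$.
\end{theoremintro}

The first column of $\reg(\lambda)$ is Gaussian too, and it falls short of $s_e\sqrt n$ by much more than its standard deviation.

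\begin{theoremintro}\label{th:C}
Let $e\geq2$. Under $\Pl$ we have:
\[
\reg(\lambda)'_1=\frac{2e}\pi\sin\Bigl(\frac\pi e\Bigr)\sqrt n-\frac e{4\pi}\bigl(\log n-3\log\log n\bigr)+\frac e\pi\sqrt{\frac{\log n}8}\;\xi_n+\OP(1).
\]
\end{theoremintro}

We do not determine the laws of the terms $\OP(1)$.

The main tool is Theorem~\ref{th:comparison}, which compares the extremes of linear combinations of values of the rim with those of a Gaussian field, up to a bounded shift. Its proof adapts several known ideas: the loop equations of Nekrasov~\cite{nekrasov} (see also~\cite{bgg}), the derivation of optimal local laws from loop equations~\cite{bmp}, the method of characteristics (as in~\cite{hl}) and the Gaussian interpolation of Slepian~\cite{slepian} and Kahane~\cite{kahane}.

\medskip
The paper is organised as follows. Section~\ref{sec:background} fixes the notation and states the Gaussian results that we use. Section~\ref{sec:shaking} is deterministic: we express the deviation of $\reg(\lambda)$ in terms of the deviation of $\lambda$ at two points. In Section~\ref{sec:comparison} we prove the comparison theorem and deduce estimates for maxima (Proposition~\ref{prop:max}). Theorems~\ref{th:A}, \ref{th:B} and~\ref{th:C} are proved in Section~\ref{sec:main}.

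\section{Background}\label{sec:background}

We fix $e\geq2$ throughout. The parameter $t$ is large and $T\coloneqq\log t$. The positive constants $c,C$, and those implicit in $O$, $\lesssim$ and $\asymp$, may depend on $e$ and on fixed parameters such as $B$ and $\varepsilon$ below, but not on $t$. An event holds \emph{with high probability} if its probability tends to $1$.

\subsection{Regularisation}

The \emph{ladders} are the sets of nodes $(i,j)\in\Z_{\geq1}^2$ on which $i+(e-1)j$ is constant. One obtains the $e$-regular partition $\reg(\lambda)$ by pushing the nodes of $\lambda$ to the positions of smallest row index $i$ in their ladders~\cite{james}. In particular, the map $\reg$ preserves inclusions of diagrams.

As in~\cite{rostam}, the node $(i,j)$ is drawn as a square of area $2$ with top vertex $(i-j,i+j)$. The upper rim $\omega_\lambda$ of the diagram has slopes $\pm1$ and equals $|x|$ outside $[-\lambda_1,\lambda'_1]$. We set $\tomega_\lambda(x)\coloneqq n^{-1/2}\omega_\lambda(x\sqrt n)$. Two boxes of a ladder differ by a translation parallel to $(1,\alpha)$.

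\subsection{Limit shape}

We have $\Omega(x)=|x|$ for $|x|\geq2$, and for $\theta\in[0,\pi]$:
\begin{equation}\label{eq:Omega}
\Omega(2\cos\theta)=2\cos\theta+\frac4\pi(\sin\theta-\theta\cos\theta),\qquad\Omega'(2\cos\theta)=1-\frac{2\theta}\pi.
\end{equation}
Until~\S\ref{sub:depoisson}, a random partition has the \emph{Poissonised} Plancherel law:
\[
\Pro(\lambda)=\exp(-t^2)\,t^{2|\lambda|}\Bigl(\frac{\dim\lambda}{|\lambda|!}\Bigr)^2.
\]
Recall that $\lambda'_1/t\to2$ in probability~\cite{kv}. Let $\Omega^t(x)\coloneqq t\Omega(x/t)$, define $\Omega_e^t$ likewise and let $\Delta\coloneqq\omega_\lambda-\Omega^t$. For $x\in\R$ and $\im z>0$ we define:
\[
H(x)\coloneqq\frac\pi2\Delta(x),\qquad P_z(x)\coloneqq\frac{\im z}{|z-x|^2},\qquad H(z)\coloneqq\frac12\int_\R P_z(x)\Delta(x)\,dx.
\]
The function $H$ is $\pi$-Lipschitz on $\R$. Moreover, by~\eqref{eq:Omega} and $|\omega_\lambda'|\leq1$, if $x=2t\cos\theta\leq x'$ then:
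\begin{equation}\label{eq:lip}
H(x')-H(x)\leq\theta\,(x'-x)\qquad\text{and}\qquad H(-x')-H(-x)\leq\theta\,(x'-x).
\end{equation}

\subsection{Gaussian fields}

For a finite vector $X=(X_j)_{j\in J}$, let:
\[
\Lambda(X)\coloneqq\log\sum_j\exp X_j,\qquad q_j\coloneqq\exp\bigl(X_j-\Lambda(X)\bigr).
\]
Let $\psi(y)\coloneqq1/(1+\exp(-y))$, and note that $|\psi''|,|\psi'''|\leq\psi'$. For real random variables, we write $U\preccurlyeq U'$ if $\E\psi(U-y)\leq\E\psi(U'-y)$ for all $y\in\R$. This means that $U+\mathcal L$ is stochastically smaller than $U'+\mathcal L$, where $\mathcal L$ is an independent variable with distribution function $\psi$. Thus $U\preccurlyeq U'$ implies, for $y\geq0$,
\begin{equation}\label{eq:tails}
\Pro(U>y)\leq2\,\Pro(U'>y/2)+2\exp(-y/2),
\end{equation}
and the same holds for $(-U',-U)$ in place of $(U,U')$. If $U'-C\preccurlyeq U\preccurlyeq U'+C$, the quantile coupling of $U+\mathcal L$ and $U'+\mathcal L$ gives a coupling with $\E|U-U'|\leq C+2\E|\mathcal L|$.

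The next lemma is a form of the inequalities of Slepian and Kahane.

\begin{lemma}\label{lem:slepian}
Let $G,G'$ be centred Gaussian vectors and $R\geq0$. If $\Cov(G_j,G_{j'})\geq\Cov(G'_j,G'_{j'})-R$ and $\Var G_j\leq\Var G'_j+R$ for all $j,j'$, then $\Lambda(G)\preccurlyeq\Lambda(G')+\frac32R$.
\end{lemma}

\begin{proof}
Take $G,G'$ independent, let $\Sigma$ be the covariance matrix of $G$ minus that of $G'$, and let $f(u,y)\coloneqq\E\psi\bigl(\Lambda(\sqrt u\,G+\sqrt{1-u}\,G')-y\bigr)$. Gaussian integration by parts gives:
\[
\partial_uf=\frac12\E\Bigl[\psi'\sum_jq_j\Sigma_{jj}-(\psi'-\psi'')\sum_{j,j'}q_jq_{j'}\Sigma_{jj'}\Bigr]\leq\frac32R\,\E\psi'=-\frac32R\,\partial_yf.
\]
Hence $u\mapsto f(u,y+\frac32Ru)$ is non-increasing.
\end{proof}

For $M\geq1$ let $\m(M)\coloneqq\log M-\frac34\log\log(M+2)$. For $1\leq M\leq M'$ we have:
\begin{equation}\label{eq:m}
\tfrac12\log(M'/M)-C\leq\m(M')-\m(M)\leq\log(M'/M).
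\end{equation}
If $M$ is a power of $2$, the \emph{tree field of size $M$} is the last generation of the binary branching random walk with $M$ leaves and independent centred Gaussian steps of variance $\frac12\log2$. With the leaves in their natural order, its variance is $\frac12\log M$ and its covariance is at most $\frac12\log\frac M{1+|j-j'|}$. In our normalisation, the two results that we need read as follows.

\begin{theorem}[{\cite[Proposition 2.1]{madaule}}]\label{th:madaule}
Let $\beta_0>2$. There is $C$ such that the tree field $G$ of any size $M$ satisfies, for all $\beta\geq\beta_0$ and $y\geq0$,
\[
\Pro\bigl(\beta^{-1}\Lambda(\beta G)\geq\m(M)+y\bigr)\leq C(1+y)\exp(-2y).
\]
\end{theorem}

Here the cited result is applied to the walk $2(\log M-G)$ with exponent $\beta_0/2$, and $\beta^{-1}\Lambda(\beta G)$ is non-increasing in $\beta$.

\begin{theorem}[{\cite[Theorem 1.2]{drz}}]\label{th:drz}
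If $(G_j)_{1\leq j\leq M}$ are centred Gaussian vectors with covariance $\frac12\log\frac M{1+|j-j'|}+O(1)$, then the family $(\max_jG_j-\m(M))_M$ is tight.
\end{theorem}

Such vectors exist: take the covariance $\frac12\int_1^M(1-|j-j'|/s)_+\,ds/s$.

\section{Shaking fluctuations}\label{sec:shaking}

In this section $\lambda$ is an arbitrary partition.

\subsection{Level sets}

Let $g(x)\coloneqq\omega_\lambda(x)-\alpha x$, and let $V(h)$ be the Lebesgue measure of $\{g\leq h\}$. For $h\geq\min g$, set:
\[
F(h)\coloneqq\frac{eh}2-V(h).
\]
The slopes of $g$ are $\frac2e$ and $\frac2e-2$, and both occur at each level above $\min g$. Thus $F$ decreases continuously from $\frac e2\min g$ to $-\infty$. We define $g^*\coloneqq F^{-1}$ on $(-\infty,\frac e2\min g]$, and $g^*(x)\coloneqq2x/e$ for larger $x$.

Starting from the convex function $g_0(x)\coloneqq\Omega^t(x)-\alpha x$, we define $V_0$, $F_0$ and $g_0^*$ in the same way. Then~\eqref{eq:Omegae} says that $g_0^*(x)=\Omega_e^t(x)-\alpha x$. The minimum of $g_0$ is $h_0\coloneqq2s_et/e$, and it is reached at $x_0\coloneqq2t\cos\frac\pi e$. We set:
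\[
\Delta^*\coloneqq g^*-g_0^*,\qquad H^*\coloneqq\frac\pi2\Delta^*.
\]

\begin{lemma}\label{lem:reg}
We have $\bigl|\omega_{\reg(\lambda)}-\Omega_e^t-\Delta^*\bigr|\leq2$ on $\R$, and $\reg(\lambda)'_1=\frac e2\min g$.
\end{lemma}

\begin{proof}
As observed in~\cite[Section 5]{rostam}, regularisation preserves the length of the intersection of the diagram with any line of slope $\alpha$. It thus preserves $V$, hence $\min g$ and $g^*$. We may therefore assume that $\lambda$ is $e$-regular, and the first assertion becomes $|g-g^*|\leq2$.

Let $k\coloneqq\lambda'_1$. On $(-\infty,k]$, the function $g$ makes at most $e-1$ consecutive steps $+\frac2e$, and these are followed by a step $-\frac2e(e-1)$. So its successive local minima do not increase, and $g(x')\leq g(x)+2$ for $x\leq x'\leq k$. Since $g(x)=2x/e$ for $x\geq k$, we get $\min g=2k/e$ and $g=g^*$ on $[k,\infty)$.

Now let $x<k$ and $h\coloneqq g^*(x)$. The set $\{x'\leq k:g(x')\leq h\}$ has measure $V(h)-(\frac{eh}2-k)=k-x$. If $g(x)>h+2$, this set is a compact subset of $(x,k]$. If $g(x)<h-2$, it contains $[x',k]$ for some $x'<x$. Both cases are impossible.
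\end{proof}

\subsection{About the weights}

For $h>h_0$, we now write $x_-<x_+$ for the two solutions of $g_0=h$. We let $p_\pm\coloneqq\frac e2|g_0'(x_\pm)|$, define $w_\pm$ by~\eqref{eq:weights} and set $\sigma\coloneqq(w_-^2+w_+^2)^{1/2}$. Since $p_+\leq1$, we have:
\begin{equation}\label{eq:F0}
w_-\leq1,\qquad-F_0'(h)=\frac e2\Bigl(\frac1{p_-}+\frac1{p_+}-1\Bigr)\geq\frac e{2p_-}.
\end{equation}
By~\eqref{eq:Omega} we have $g_0(2t\cos\theta)=\frac{4t}\pi\bigl(\sin\theta-(\theta-\frac\pi e)\cos\theta\bigr)$, with derivative $\frac{4t}\pi(\theta-\frac\pi e)\sin\theta$ in $\theta$. It follows that $\theta_e$ is well defined, that $\theta_2=\pi$ and that $\theta_e<\pi$ for $e\geq3$. When $x_+\leq2t$, we can write $x_\pm=2t\cos\theta_\pm$ with $0\leq\theta_+<\frac\pi e<\theta_-\leq\theta_e$, and then:
\[
p_-=\frac{e\theta_-}\pi-1,\qquad p_+=1-\frac{e\theta_+}\pi.
\]
In this range we regard $x_\pm$, $w_\pm$ and $\sigma$ as functions of $\theta_+$. With $p_e\coloneqq\frac{e\theta_e}\pi-1$, we have $w_-(0)=1$, $w_+(0)=p_e$ and $\sigma(0)=\kappa_e$.

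\begin{lemma}\label{lem:weights}
Fix $\theta_1\in(0,\frac\pi e)$. On $[0,\theta_1]$, the functions $w_\pm$ are Lipschitz and bounded away from $0$, and $\sigma(\theta_+)\leq\kappa_e-c\,\theta_+$. Moreover $1<\kappa_e\leq\sqrt2$.
\end{lemma}

\begin{proof}
If $e=2$ then $\theta_-=\pi-\theta_+$. If $e\geq3$ then $\theta_-$ is smooth on $[0,\theta_1]$ by the implicit function theorem. This gives the assertions on $w_\pm$. The equality $g_0(x_-)=g_0(x_+)$ reads:
\[
\int_0^{p_-}s\sin\frac{(1+s)\pi}e\,ds=\int_0^{p_+}s\sin\frac{(1-s)\pi}e\,ds.
\]
The first integrand is positive on $(0,p_-)$ and is at least the second one on $[0,1]$. Thus $p_-\leq p_+\leq1$, and in particular $0<p_e\leq1$. Let $d\coloneqq p_-+p_+-p_-p_+\in[p_-,1]$. Then:
\[
d^2(1+p_-^2-\sigma^2)=p_-(1-p_+)\bigl[d+p_+-p_-(1-p_-)(1+d)\bigr]\geq2p_-^3(1-p_+).
\]
Since $c\leq p_-\leq p_e$, we obtain $\sigma^2\leq\kappa_e^2-c\,\theta_+$.
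\end{proof}

\subsection{Linearisation}

A solution of $g=h$ will be called a \emph{left} or a \emph{right crossing} of the level $h$, according to its position with respect to $x_0$.

\begin{lemma}\label{lem:linear}
Fix $\varepsilon\in(0,1)$ and assume that $\|\Delta\|_\infty\leq T$.
\begin{enumerate}
\item Let $h\geq h_0+\varepsilon t$. All left crossings $y_-$ and right crossings $y_+$ satisfy $|y_\pm-x_\pm|\lesssim T$, and $F(h)=F_0(h)+O(T)$. Up to a uniform $o(1)$, the number $H^*(F(h))$ lies between the smallest and the largest of the numbers $w_-H(y_-)+w_+H(y_+)$.
\item If $x\geq F(h_0+\varepsilon t)$ then $|\Delta^*(x)|\leq(1+C\sqrt\varepsilon)\|\Delta\|_\infty$, where $C$ depends only on $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ We have $|g_0'|\asymp1$ on $\{g_0\geq h_0+\varepsilon t/2\}$ and $|g_0(y_\pm)-h|\leq T$, whence $|y_\pm-x_\pm|\lesssim T$. Since $|g_0'(x)-g_0'(x')|\lesssim(|x-x'|/t)^{1/2}$, we have $\Delta(y_\pm)=g_0'(x_\pm)(x_\pm-y_\pm)+o(1)$. Therefore:
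\[
V_0(h)-(y_+-y_-)=\frac e2\Bigl(\frac{\Delta(y_-)}{p_-}+\frac{\Delta(y_+)}{p_+}\Bigr)+o(1).
\]
Now $V(h)$ lies between the extreme values of $y_+-y_-$. Thus $F(h)-F_0(h)=V_0(h)-V(h)$ lies between the extreme values of the above expression, and is $O(T)$. In this range $|F_0'|\asymp1$, and $F_0'$ satisfies the same H\"older estimate as $g_0'$. Hence:
\[
\Delta^*(F(h))=h-F_0^{-1}(F(h))=\frac{F(h)-F_0(h)}{|F_0'(h)|}+o(1),
\]
and we conclude by~\eqref{eq:F0}.

$(ii)$ Let $u\coloneqq\|\Delta\|_\infty$, so that $V_0(h-u)\leq V(h)\leq V_0(h+u)$. The function $g_0^*$ decreases until $eh_0/2$ and then equals $2x/e$. For $h\leq h_0+2\varepsilon t$ we have $p_-\leq C\sqrt\varepsilon$, so by~\eqref{eq:F0} the slope of $g_0^*$ is at least $-C\sqrt\varepsilon$ to the right of $F_0(h_0+2\varepsilon t)$.

Let $x=F(h)$ with $\min g\leq h\leq h_0+\varepsilon t$. If $h-u\leq h_0$ then $g_0^*(x)\geq h-u$. Otherwise $x\leq F_0(h-u)+eu/2$, whence $g_0^*(x)\geq h-u-C\sqrt\varepsilon\,u$. In the other direction, if $x\geq eh_0/2$ then $g_0^*(x)=2x/e\leq h$. Otherwise the inequality $x\geq F_0(h+u)-eu/2$ gives $g_0^*(x)\leq h+u+C\sqrt\varepsilon\,u$. This proves the claim for $x\leq\frac e2\min g$. Beyond this point, $\Delta^*(x)=x-\Omega_e^t(x)$ is non-positive and non-decreasing.
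\end{proof}

\section{Comparing with Gaussian fields}\label{sec:comparison}

\begin{definition}
Let $B\geq1$. A \emph{site} is a point $z=2t\cos\theta+\ii\eta$ with $0<\theta<\pi$ such that:
\begin{itemize}
\item either $\eta=0$ and $t\sin^3\theta\geq T/B$,
\item or $t^{1/3}\leq\eta\leq t/T$ and $\sin\theta\geq1/B$.
\end{itemize}
Its \emph{width} is $\varrho\coloneqq\eta+1/\sin\theta$. A \emph{$B$-family} is a finite family of variables
\[
X_j=\sum_{l=1}^\ell c_{jl}H(z_{jl}),\qquad j\in J,
\]
where $\ell\leq B$, the real coefficients satisfy $|c_{jl}|\leq B$ and the $z_{jl}$ are sites. For each $l$, we require that $\sin\theta$ and $\varrho$ at $z_{jl}$ vary by a factor at most $B$ as $j$ runs over $J$. The \emph{formal covariance} $\cov(X_j,X_{j'})$ is defined by bilinearity from:
\[
\cov\bigl(H(z),H(z')\bigr)\coloneqq\frac12\log\frac{t\sin^2\frac{\theta+\theta'}2}{|\re z-\re z'|+\varrho+\varrho'}.
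\]
\end{definition}

In this section all constants depend only on $B$. In particular they do not depend on $J$.

\begin{theorem}\label{th:comparison}
Let $X$ be a $B$-family and $G$ a centred Gaussian vector. Let $R\geq0$, write $\Sigma_{jj'}\coloneqq\Cov(G_j,G_{j'})-\cov(X_j,X_{j'})$ and assume that $|\Sigma_{jj}|\leq R$ for all $j$.
\begin{enumerate}
\item If $\Sigma_{jj'}\leq R$ for all $j,j'$ then $\Lambda(X)\preccurlyeq\Lambda(G)+C(1+R)$.
\item If $\Sigma_{jj'}\geq-R$ for all $j,j'$ then $\Lambda(G)\preccurlyeq\Lambda(X)+C(1+R)$.
\end{enumerate}
\end{theorem}

The proof occupies \S\S\ref{sub:loop}--\ref{sub:real}.

\subsection{Loop equation}\label{sub:loop}

Let $I$ and $O$ be the sets of local minima and local maxima of $\omega_\lambda$. We write $\lambda+x$ for the partition obtained by adding a box at $x\in I$, and $\lambda-x$ for the one obtained by removing a box at $x\in O$. Define two measures $\tau=\tau_\lambda$ on $I$ and $\nu=\nu_\lambda$ on $O$, and a function $Y$, by:
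\[
\tau(\{x\})\coloneqq\frac{t\dim(\lambda+x)}{(|\lambda|+1)\dim\lambda},\qquad\nu(\{x\})\coloneqq\frac{|\lambda|\dim(\lambda-x)}{t\dim\lambda},\qquad Y(z)\coloneqq\frac{\prod_{x\in I}(z-x)}{t\prod_{x\in O}(z-x)}.
\]
Kerov's formulas~\cite[Sections 2--4]{kerov} state that:
\begin{equation}\label{eq:kerov}
\frac1{Y(z)}=\int\frac{d\tau(x)}{z-x},\qquad Y(z)=\frac zt-\int\frac{d\nu(x)}{z-x}.
\end{equation}
Let $D(z)\coloneqq Y(z)+1/Y(z)-z/t$ and $\nabla_x\Phi(\lambda)\coloneqq\Phi(\lambda+x)-\Phi(\lambda)$. The definitions give $\Pro(\lambda)\tau_\lambda(\{x\})=\Pro(\lambda+x)\nu_{\lambda+x}(\{x\})$. Hence, for any $\Phi$ of polynomial growth in $|\lambda|$,
\begin{equation}\label{eq:loop}
\E[\Phi\,D(z)]=-\E\int\frac{\nabla_x\Phi}{z-x}\,d\tau(x).
\end{equation}

For $\eta\coloneqq\im z>0$, write $z=t(\zeta+1/\zeta)$ with $|\zeta|>1$ and $\im\zeta>0$. We attach to $z$ the quantities:
\[
r\coloneqq|\zeta|,\qquad a\coloneqq1-r^{-2},\qquad b\coloneqq\sin\arg\zeta,\qquad\er\coloneqq\frac{a+b}{b\eta^2},\qquad\delta\coloneqq\Bigl|\frac Y\zeta-1\Bigr|+\Bigl|\frac\zeta Y-1\Bigr|.
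\]
Primed letters refer to a point $z'$. Note that $\eta=trab$, that $|\zeta-1/\zeta|\leq r(a+2b)$ and that:
\begin{equation}\label{eq:Ptau}
\int P_z\,d\tau=\Bigl|\im\frac1Y\Bigr|\leq\frac{b+\delta}r.
\end{equation}
We have $D=(Y/\zeta-1)(\zeta-1/Y)=(1-\zeta/Y)(Y-1/\zeta)$. By~\eqref{eq:kerov}, in both products the second factor has imaginary part at least $\im\zeta\geq b$. Thus:
\begin{equation}\label{eq:stability}
\delta\leq2|D|/b.
\end{equation}

Let $S(z)\coloneqq\frac12\int\frac{\Delta(x)}{z-x}dx$, so that $H(z)=-\im S(z)$. The integrals of $\frac12\log(z-x)$ against $\omega_\lambda''$ and $(\Omega^t)''$ are $\log(tY)$ and $\log(t\zeta)$. Integrating by parts, we get $S'=\log(Y/\zeta)$ with $|\im S'|<\pi$. In this strip we have $|\exp(\pm S')-1\mp S'|\lesssim\delta^2$, as one sees by separating the cases $|S'|\leq1$ and $|S'|>1$. Therefore:
\begin{equation}\label{eq:DS}
(\zeta-1/\zeta)\,S'(z)=D(z)+O(r\delta^2).
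\end{equation}
Finally, adding a box at $x$ adds $2(1-|\cdot-x|)_+$ to $\Delta$. So, for $\eta\geq2$,
\begin{equation}\label{eq:nabla}
\nabla_xH(z)=P_z(x)\bigl(1+O(\eta^{-2})\bigr),\qquad\nabla_xY(z)=-\frac{Y(z)}{(z-x)^2}.
\end{equation}

\subsection{A weighted local law}

We call $z$ \emph{$K$-admissible} if $b\eta\geq K$ and $tb^3\geq1$. Consider a vector
\[
X_j=\Gamma_j+\sum_{l=1}^\ell c_{jl}H(z_{jl}),
\]
where $\ell,|c_{jl}|\leq B$, the $z_{jl}$ are $K$-admissible and $\Gamma$ is a random vector independent of $\lambda$. Fix $y\in\R$. The first and second partial derivatives of $\psi(\Lambda(X)-y)$ are:
\[
W_j\coloneqq\psi'q_j,\qquad W_{jj'}\coloneqq W_j\mathbf 1_{j=j'}+(\psi''-\psi')q_jq_{j'}.
\]
Thus $|W_{jj'}|\leq W_j(\mathbf 1_{j=j'}+2q_{j'})$. If $\|v\|_\infty\leq1$, then $\psi'$ and the $q_j$ change by bounded factors along $[X,X+v]$, and Taylor's formula gives:
\begin{equation}\label{eq:taylor}
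W_j(X+v)-W_j(X)=\sum_{j'}W_{jj'}v_{j'}+O\Bigl(W_j\sum_{j'}q_{j'}(v_j^2+v_{j'}^2)\Bigr).
\end{equation}
For $K$ large this applies to $v=\nabla_xX$, by~\eqref{eq:nabla} and $P_z\leq1/K$. For random variables $f_{jj'}$ we define:
\[
\langle f_{jj'}\rangle\coloneqq\frac1{\E\psi'}\,\E\Bigl[\psi'\sum_{j,j'}q_jq_{j'}f_{jj'}\Bigr].
\]
This is an expectation under which $j$ and $j'$ play symmetric roles.

\begin{lemma}\label{lem:local}
There is $K=K(B)$ such that, for any $K$-admissible points $(z_j)_{j\in J}$, we have $\langle\delta(z_j)^2/\er(z_j)\rangle\lesssim1$, uniformly in $y$ and $\Gamma$.
\end{lemma}

\begin{proof}
In this proof the implicit constants do not depend on $K$. Let $\vartheta<\infty$ be the largest value of $\langle\delta^2/\er\rangle$ over the $\ell+1$ families $(z_j)_j$ and $(z_{jl})_j$. We may assume that it is reached for $(z_j)_j$. Let $N$ be $1$ plus the sum of the values of $\delta/b$ at the points $z_j$, $z_{jl}$ and $z_{j'l}$ for $l\leq\ell$. At an admissible point,
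\[
\frac\er{b^2}=\frac1{b\eta\cdot trb^3}+\frac1{(b\eta)^2}\leq\frac2K,
\]
so that $\langle N^2\rangle\lesssim1+\vartheta/K$.

Write $z=z_j$ and apply~\eqref{eq:loop}, conditionally on $\Gamma$, to $\Phi=W_j\overline{D(z)}$. By~\eqref{eq:nabla} and~\eqref{eq:taylor},
\begin{equation}\label{eq:second}
\E\bigl[W_j|D|^2\bigr]\lesssim\E\Bigl[W_j\sum_{j'}q_{j'}\int\frac{|D|\sum_{z'}P_{z'}(x)+|\nabla_xD|}{|z-x|}\,d\tau(x)\Bigr],
\end{equation}
where $z'$ runs over the points $z_{jl}$ and $z_{j'l}$.

If $|z-x|<\frac12|z-z'|$ then $P_{z'}(x)\leq1/|z'-x|\leq1/|z-x|$. Hence, for all $x$,
\[
\frac{P_{z'}(x)}{|z-x|}\leq\frac{2P_{z'}(x)}{\max(\eta,|z-z'|)}+\frac{P_z(x)}\eta.
\]
Moreover $t|\zeta\zeta'-1|\geq t(r-1)\geq\eta/(2b)$, so that:
\[
\frac{b'}{r'}\leq\frac br+\Bigl|\frac1\zeta-\frac1{\zeta'}\Bigr|=\frac br+\frac{|z-z'|}{t|\zeta\zeta'-1|}\leq\frac{3b}\eta\max(\eta,|z-z'|).
\]
With~\eqref{eq:Ptau} we obtain $\int P_{z'}(x)|z-x|^{-1}d\tau\lesssim Nb/\eta\leq Nb\sqrt\er$.

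Next, by~\eqref{eq:nabla} and $\eta^{-2}\leq b$ we have:
\[
|\nabla_xD|\lesssim\frac{|Y-1/Y|+\eta^{-2}/|Y|}{|z-x|^2}\lesssim\frac{r(a+b)N}{|z-x|^2}.
\]
By~\eqref{eq:Ptau} again, $\int|\nabla_xD||z-x|^{-1}d\tau\lesssim N^2(a+b)b/\eta^2=N^2b^2\er$.

Divide~\eqref{eq:second} by $b^2\er$ and sum over $j$. With $\widehat D\coloneqq|D|/(b\sqrt\er)$ we get $\langle\widehat D^2\rangle\lesssim\langle\widehat DN\rangle+\langle N^2\rangle$, whence $\langle\widehat D^2\rangle\lesssim\langle N^2\rangle$. By~\eqref{eq:stability} we conclude that $\vartheta\leq4\langle\widehat D^2\rangle\lesssim1+\vartheta/K$, and it remains to take $K$ large.
\end{proof}

\subsection{Interpolation along characteristics}

Let $(\gamma_k)_{k\geq1}$ be independent standard Gaussian variables and $\mathcal G(z)\coloneqq-\sum_k\gamma_k\im(\zeta^{-k})/\sqrt k$. This is the harmonic extension of Kerov's Gaussian field, with the term $k=1$ coming from Poissonisation. We replace $H$ by $\mathcal G$ scale by scale, starting from the smallest.

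\begin{proposition}\label{prop:flow}
Let $X_j=\sum_{l\leq\ell}c_{jl}H(z_{jl})$ and $G_j=\sum_{l\leq\ell}c_{jl}\mathcal G(z_{jl})$, with $\ell,|c_{jl}|\leq B$. Assume that each $z_{jl}$ satisfies $r\leq2$, $b\eta\geq6K(B)$ and $tb^3\geq T/B$. Assume also that, for each $l$, the values of $b$ and $\eta$ vary by a factor at most $B$ with $j$. Then $\Lambda(G)-C\preccurlyeq\Lambda(X)\preccurlyeq\Lambda(G)+C$.
\end{proposition}

\begin{proof}
For $u\geq0$, move each point $z_{jl}$ by multiplying its $\zeta$ by $\exp u$. This fixes $b$ and increases $\eta$. Let $G(u)$ be the vector $G$ at the moved points. The matrix $\Cov G(0)-\Cov G(u)$ is positive semidefinite, since the $k$-th mode is multiplied by $\exp(-ku)$. Let $\Gamma(u)$ be a centred Gaussian vector with this covariance, independent of $\lambda$, and let:
\[
X_j(u)\coloneqq\Gamma_j(u)+\sum_lc_{jl}H\bigl(z_{jl}(u)\bigr),\qquad f(u,y)\coloneqq\E\psi\bigl(\Lambda(X(u))-y\bigr).
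\]
Then $X(0)=X$, and $X(u)\to G$ in law as $u\to\infty$. We claim that:
\begin{equation}\label{eq:claim}
|\partial_uf|\leq\chi(u)\,|\partial_yf|,\qquad\text{where }\chi(u)\coloneqq C\max_{j,l}\,(tr\er)\bigl(z_{jl}(u)\bigr).
\end{equation}

Let $\tau_0$ be $t$ times the semicircle law on $[-2t,2t]$, so that $\int d\tau_0(x)/(z-x)=1/\zeta$. We have $t/(z-x)=\sum_{k\geq1}U_{k-1}(x/2t)\zeta^{-k}$, where the Chebyshev polynomials $U_k$ are orthonormal for the semicircle law. Thus:
\[
-\frac12\partial_u\Cov\bigl(\mathcal G(z),\mathcal G(z')\bigr)=\sum_k\im(\zeta^{-k})\im(\zeta'^{-k})=t\int P_zP_{z'}\,d\tau_0.
\]
Gaussian integration by parts now gives:
\begin{equation}\label{eq:duf}
\partial_uf=\sum_{j,l}c_{jl}\,\E\bigl[W_j\,\partial_uH(z_{jl})\bigr]+t\sum_{j,j',l,l'}c_{jl}c_{j'l'}\,\E[W_{jj'}]\int P_{z_{jl}}P_{z_{j'l'}}\,d\tau_0.
\end{equation}
Since $\partial_uz=t(\zeta-1/\zeta)$, by~\eqref{eq:DS} and~\eqref{eq:loop} we have, for $z=z_{jl}$,
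\[
\E[W_j\,\partial_uH(z)]=-t\,\E\int P_z(x)\,\nabla_xW_j\,d\tau(x)+O\bigl(tr\,\E[W_j\delta(z)^2]\bigr).
\]
Expand $\nabla_xW_j$ by~\eqref{eq:taylor} and~\eqref{eq:nabla}. The main term is the opposite of the last sum in~\eqref{eq:duf}, with $\tau$ in place of $\tau_0$. As $\E\psi'=|\partial_yf|$, the ratio $|\partial_uf|/|\partial_yf|$ is bounded, up to a constant, by a bounded number of terms of the forms
\[
t\langle r\delta(z)^2\rangle,\qquad t\Bigl\langle\int P_z\bigl(P_{z'}^2+\eta'^{-2}P_{z'}\bigr)d\tau\Bigr\rangle,\qquad t\Bigl\langle\Bigl|\int P_zP_{z'}\,d(\tau-\tau_0)\Bigr|\Bigr\rangle,
\]
where $z=z_{jl}$ and $z'$ is $z_{jl'}$ or $z_{j'l'}$. We show that each of them is $O(\max tr\er)$.

For the first one this is Lemma~\ref{lem:local}. In the second one, the integrand is at most $\eta^{-2}P_z+2\eta'^{-2}P_{z'}$. We conclude by~\eqref{eq:Ptau}, since $\langle\delta\rangle\lesssim1$ and $\eta^{-2}\leq\er$.

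For the third one, let $Q\coloneqq1/Y-1/\zeta$ be the Cauchy transform of $\tau-\tau_0$, so that $|Q|\leq\delta$. By partial fractions, the integral is a combination with bounded coefficients of
\[
\frac{Q(z)-Q(z')}{z-z'},\qquad\frac{Q(z)-\overline{Q(z')}}{z-\overline{z'}}
\]
and their conjugates. Say $\eta\geq\eta'$. The second denominator has modulus at least $\eta$. If the first one has modulus less than $\eta/4$, we use Cauchy's formula on the circle of centre $z$ and radius $\eta/2$. In all cases the integral is $O(\delta^*(z)/\eta+\delta^*(z')/\eta')$, where $\delta^*(z)$ is the sum of $\delta(z)$ and the mean of $\delta$ on that circle. By Harnack's inequality for $\im\zeta=rb$ and $\im(-1/\zeta)=b/r$, the values of $r$ and $b$ on the circle are within a factor $3$ of their values at the centre. So the points of the circle are $K$-admissible and have comparable $\er$. Lemma~\ref{lem:local} then gives $\langle\delta^*/\sqrt\er\rangle\lesssim1$. As $\sqrt\er/\eta\leq\er$, this proves~\eqref{eq:claim}.

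Finally $tr\er=(a+b)/(tra^2b^3)$. Along the flow $r\asymp\exp u$ and $a\asymp\min(1,a_0+u)$, where $a_0$ is the initial value of $a$. For each $l$, the numbers $b$ and $a_0$ depend on $j$ only through bounded factors, and $tb^2a_0\gtrsim1$. Hence:
\[
\int_0^\infty\chi(u)\,du\lesssim\sum_l\Bigl(\frac1{tb^2a_0}+\frac{1+\log(1/a_0)}{tb^3}\Bigr)\lesssim1.
\]
By~\eqref{eq:claim}, the function $f(u,y+\int_0^u\chi)$ is non-increasing in $u$ and $f(u,y-\int_0^u\chi)$ is non-decreasing. Letting $u\to\infty$ concludes the proof.
\end{proof}

\subsection{Back to the real line}\label{sub:real}

\begin{lemma}\label{lem:sandwich}
There is an absolute constant $C_0$ with the following property. Fix $K'\geq1$, let $x=2t\cos\theta\geq0$ be a site and let $\eta\coloneqq K'/\sin\theta$. Define:
\[
H^\pm(x)\coloneqq2H(x+\ii\eta)-H(x+2\ii\eta)\pm C_0\bigl(H(x-\eta+\ii\eta)-H(x+\eta+\ii\eta)\bigr).
\]
Then $H^-(x)-CK'\leq H(x)\leq H^+(x)+CK'$. For $x<0$ the same holds with $C_0$ replaced by $-C_0$.
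\end{lemma}

\begin{proof}
Let $\rho\coloneqq\frac12(1-\omega_\lambda')\geq0$, $\rho_0\coloneqq\frac12(1-(\Omega^t)')\geq0$ and $A_z(s)\coloneqq\frac1\pi\int_{-\infty}^sP_z$. Integrating by parts,
\[
H(x)=\pi\int\mathbf 1_{[x,\infty)}\,(\rho-\rho_0),\qquad H(z)=\pi\int A_z\,(\rho-\rho_0).
\]
Let $A^\pm$ be the combination of the $A_z$ that corresponds to $H^\pm$, and let $v\coloneqq(s-x)/\eta$. Expanding the arctangent, we find:
\[
\bigl|2A_{x+\ii\eta}-A_{x+2\ii\eta}-\mathbf 1_{[x,\infty)}\bigr|\lesssim\frac1{1+|v|^3},\qquad A_{x-\eta+\ii\eta}-A_{x+\eta+\ii\eta}\asymp\frac1{1+v^2}.
\]
For $C_0$ large we thus have $0\leq\pm(A^\pm-\mathbf 1_{[x,\infty)})\lesssim\eta P_{x+\ii\eta}$. The bounded harmonic function $\arg\zeta$ has boundary values $\pi\rho_0$. Since $\rho\geq0$, we get:
\[
\pm\bigl(H(x)-H^\pm(x)\bigr)\lesssim\eta\int P_{x+\ii\eta}\,\rho_0=\eta\arg\zeta(x+\ii\eta)\lesssim\eta\sin\theta,
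\]
where we used $\eta=o(t\sin^2\theta)$ and $\theta\leq\frac\pi2$. For $x<0$, apply this to the conjugate partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comparison}]
In each $X_j$, replace the values of $H$ at real sites by $H^+$ or $H^-$, according to the sign of the coefficient. We obtain two families with $X_j^--CK'\leq X_j\leq X_j^++CK'$.

Each point $z$ that now occurs lies within $o(t\sin^2\theta)$ of the abscissa $2t\cos\theta$ of its site. Hence $\zeta=\exp(\ii\theta)+o(\sin\theta)$. It follows that $X^\pm$ satisfy the assumptions of Proposition~\ref{prop:flow} with a constant $B'$ depending only on $B$, once we take $K'\coloneqq12K(B')$. For two such points,
\[
\Cov\bigl(\mathcal G(z),\mathcal G(z')\bigr)=\frac12\log\frac{|\zeta\zeta'-1|}{|\zeta\overline{\zeta'}-1|}=\frac12\log\frac{t\,|\zeta\zeta'-1|\,|\zeta-\overline{\zeta'}|}{rr'\,|z-\overline{z'}|}.
\]
Here $|\zeta\zeta'-1|\asymp|\zeta-\overline{\zeta'}|\asymp\sin\frac{\theta+\theta'}2$, and $|z-\overline{z'}|$ is comparable to the denominator in the definition of $\cov$. The coefficients in $H^\pm$ sum to $1$. Therefore the Gaussian counterparts of $X^\pm$ have covariance $\cov(X_j,X_{j'})+O(1)$, and we conclude by Proposition~\ref{prop:flow} and Lemma~\ref{lem:slepian}.
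\end{proof}

This proof shows that $\cov(X_j,X_j)\geq-C$. For a single variable we thus obtain the following.

\begin{corollary}\label{cor:single}
If a $B$-family consists of one variable $X$, then $\sqrt v\,\xi-C\preccurlyeq X\preccurlyeq\sqrt v\,\xi+C$, where $v\coloneqq\max(0,\cov(X,X))$ and $\xi$ is a standard Gaussian. In particular $\E X=O(1)$, and $\E|X-\sqrt v\,\xi|\lesssim1$ in a suitable coupling.
\end{corollary}

\subsection{Maxima}

The fields that we shall meet behave like branching random walks whose variance drops at some time. For such walks, the form of the centring below was found by Fang--Zeitouni~\cite{fz}.

\begin{proposition}\label{prop:max}
Let $M_1,M_2\geq1$ and $v,R\geq0$. Let $\sigma_1\leq B$ and $\frac1B\leq\sigma_2\leq\sigma_1-\frac1B$. Let $X$ be a $B$-family indexed by a set $J\subseteq\Z$ of diameter at most $BM_1M_2$. Assume that, with $d\coloneqq|j-j'|$,
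\[
\Bigl|\cov(X_j,X_{j'})-v-\frac{\sigma_1^2}2\log\frac{M_1M_2}{M_2+d}-\frac{\sigma_2^2}2\log\frac{M_2+d}{1+d}\Bigr|\leq R,
\]
and let $m\coloneqq\sigma_1\m(M_1)+\sigma_2\m(M_2)$.
\begin{enumerate}
\item For $y\geq0$ we have $\Pro\bigl(\max X\geq m+C(1+R)+y\bigr)\lesssim\exp(-cy)+\exp\bigl(-cy^2/(1+v)\bigr)$.
\item If $v=0$, $R\leq B$, $M_1\geq t^{1/3}$ and $J$ contains at least $M_1M_2/B$ consecutive integers, then $\max X=m+\OP(1)$.
\end{enumerate}
\end{proposition}

When $M_2=1$, the parameter $\sigma_2$ plays no role and we shall not specify it.

\begin{proof}
$(i)$ Changing $R$ and $m$ by $O(1)$, we may assume that $M_1,M_2$ are powers of $2$ and that $J\subseteq[0,M_1M_2)$. Cut this interval into $M_1$ blocks of length $M_2$. For $j$ in the $i$-th block, let:
\begin{equation}\label{eq:twolevel}
G_j\coloneqq\sqrt v\,\xi+\sigma_1G^{(0)}_i+\sigma_2G^{(i)}_j.
\end{equation}
Here $\xi$ is a standard Gaussian, $G^{(0)}$ is a tree field of size $M_1$, each $G^{(i)}$ is a tree field of size $M_2$ indexed by the block, and all are independent. For fixed $\beta\geq4B$, Theorem~\ref{th:comparison}$(i)$ gives $\Lambda(\beta X)\preccurlyeq\Lambda(\beta G)+C(1+R)$.

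Let $\gamma\coloneqq4/(\sigma_1+\sigma_2)\leq\beta$, so that $\gamma\sigma_2\leq2-c$ and $\gamma\sigma_1\geq2+c$. With $U_i\coloneqq\beta^{-1}\Lambda(\beta\sigma_2G^{(i)})$, we have:
\[
\beta^{-1}\Lambda(\beta G)\leq\sqrt v\,\xi+\gamma^{-1}\log\sum_i\exp\bigl(\gamma\sigma_1G_i^{(0)}+\gamma U_i\bigr).
\]
Theorem~\ref{th:madaule} gives $\E\exp(\gamma U_i)\lesssim\exp(\gamma\sigma_2\m(M_2))$. By Markov's inequality given $G^{(0)}$, the last term exceeds $\gamma^{-1}\Lambda(\gamma\sigma_1G^{(0)})+\sigma_2\m(M_2)+y$ with probability $O(\exp(-\gamma y))$. We now apply Theorem~\ref{th:madaule} to $G^{(0)}$ and use~\eqref{eq:tails}. This proves the announced bound for $\Lambda_\beta\coloneqq\beta^{-1}\Lambda(\beta X)$, which is at least $\max X$.

$(ii)$ Cut an interval of length $\asymp M_1M_2$ contained in $J$ into blocks of length $\lceil M_2\rceil$, and keep every other block. On these blocks define $G$ by~\eqref{eq:twolevel}, using the fields of Theorem~\ref{th:drz} instead of tree fields. Its covariance is $\cov(X_j,X_{j'})+O(1)$. Choosing first the block that maximises $G^{(0)}$, and then the best point in it, we get $\max G\geq m-\OP(1)$. By Theorem~\ref{th:comparison}$(ii)$ and the proof of $(i)$, both $\Lambda_\beta$ and $\Lambda_{2\beta}$ are thus $m+\OP(1)$. We conclude since $2\Lambda_{2\beta}-\Lambda_\beta\leq\max X\leq\Lambda_\beta$.
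\end{proof}

\begin{lemma}\label{lem:apriori}
For each $\varepsilon\in(0,1)$ there is $\varepsilon'>0$ such that, with $\theta_*\coloneqq(\varepsilon'T/t)^{1/3}$, the following holds with high probability: $|H|\leq T$ on $\R$, and $|H(x)|\leq\varepsilon T$ for $|x|\geq2t\cos2\theta_*$.
\end{lemma}

\begin{proof}
By symmetry we consider $x\geq0$. Let $x_*\coloneqq2t\cos2\theta_*$. The functions $\omega_\lambda(x)-x$ and $\Omega^t(x)-x$ are non-negative and non-increasing, and the second one is $O(t\theta_*^3)$ at $x_*$. Thus $|H(x)|\leq|H(x_*)|+C\varepsilon'T$ for $x\geq x_*$, with $C$ absolute. By Corollary~\ref{cor:single} we have $H(x_*)/T\to0$ in probability, which proves the second assertion.

Now consider the abscissae $2t\cos\theta$ with $\theta\in[b,2b]$, where $b=2^{-k}\pi/4\geq\theta_*$. By~\eqref{eq:lip}, at a cost $O(1)$ we may restrict $H$ to a grid of step $1/b$. On this grid, Proposition~\ref{prop:max}$(i)$ applies to $\pm H$ with $\sigma_1=1$, $M_1=tb^3$, $M_2=1$ and $v=0$. By~\eqref{eq:m} we have $T-\m(tb^3)\geq k+\frac34\log T-C$. A union bound over $k$ concludes the proof.
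\end{proof}

\section{Fluctuations for regularisation of large partitions}\label{sec:main}

\subsection{Uniform distance}

If $e\geq3$, let $z_*$ be any point with $|z_*-2t\cos\theta_e|\asymp\im z_*\asymp t/T^2$, and set:
\[
\Xi\coloneqq H(z_*),\qquad m_e\coloneqq\kappa_e\m(t/T^3)+\m(T).
\]
Note that $\cov(\Xi,\Xi)=\log T+O(1)$. If $e=2$, set $\Xi\coloneqq0$ and $m_2\coloneqq\kappa_2\m(t/T^3)$.

\begin{proposition}\label{prop:sup}
For each sign $\varsigma=\pm1$ we have $\sup_\R(\varsigma H^*)=m_e+\varsigma\,\Xi+\OP(1)$.
\end{proposition}

\begin{proof}
Fix a small $\varepsilon>0$. The inequalities between $H^*$ and $H$ below are understood on the event of Lemma~\ref{lem:apriori}, on which Lemma~\ref{lem:linear} applies.

\medskip\noindent\emph{Negligible levels.} If $x\geq F(h_0+\varepsilon t)$ then $|H^*(x)|\leq(1+C\sqrt\varepsilon)T$. If the level $h$ is such that $x_+\geq2t\cos\theta_*$, then $w_-\leq1$, $w_+\leq e$ and the right crossings satisfy $|H(y_+)|\leq\varepsilon T$. Thus $|H^*(F(h))|\leq(1+e\varepsilon)T+1$. For $\varepsilon$ small, both bounds are less than $\frac12(1+\kappa_e)T$. With high probability this is less than $m_e+\varsigma\,\Xi$. We are left with the levels such that $\theta_+\in[\theta_*,\theta_1]$, where $\theta_1<\frac\pi e$ corresponds to $h_0+\varepsilon t$.

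\medskip\noindent\emph{Discretisation.} The points $k/T$ and $2^{-k}/T$, for $k\geq1$, cut $(0,\infty)$ into intervals. Let $I_b$ be the intersection with $[\theta_*,\theta_1]$ of the interval with left end $b$, and assume that it is not empty. It lies in $[b,2b]$ and has length at most $1/T$. Since $|H|\leq T$, Lemma~\ref{lem:weights} allows us to freeze the weights on $I_b$ at their values $w_\pm=w_\pm(b)$, at a cost $O(1)$.

Let $y_j\coloneqq x_-(b)+j$ if $e\geq3$, and $y_j\coloneqq x_-(b)+j/b$ if $e=2$. Let $J$ be the set of $j\in\Z$ such that $y_j$ is within $C(T+1/b)$ of $x_-(I_b)$. Let $y'_j>x_0$ be defined by $g_0(y'_j)=g_0(y_j)$. Since $|g_0'|\asymp1$ at these points and $T+1/b=o(tb^2)$, we have:
\[
|y'_j-y'_{j'}|\asymp|y_j-y_{j'}|,\qquad2t-y'_j\asymp y_j-2t\cos\theta_e\asymp tb^2,\qquad y'_j-y_{j'}\asymp t.
\]
By~\eqref{eq:lip}, we can move a crossing to one of its two neighbours on a grid, losing only $O(1)$ in $\varsigma H$. We use the grid $(y_j)$ on the left and the grid $y'_j+\Z/b$ on the right. For $\theta_+\in I_b$, Lemma~\ref{lem:linear}$(i)$ then gives:
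\[
\varsigma H^*(F(h))\leq\varsigma\,\Xi+\max_{|i|\leq C(1+bT)}\,\max_{j\in J}X^i_j+C,
\]
where $i$ is an integer and
\[
X_j^i\coloneqq\varsigma\bigl(w_-H(y_j)+w_+H(y'_j+i/b)-\Xi\bigr).
\]

For each $i$ this is a $B$-family, with $B$ independent of $b$ and $i$. The formal covariances between the right points and the other points are $O(1)$. If $e\geq3$ then, up to $O(1)$,
\[
\cov(X^i_j,X^i_{j'})=\frac{w_-^2}2\log\frac t{1+d}+\frac{w_+^2}2\log\frac{tb^2}{1/b+d}-2w_-\log\min\Bigl(T,\frac1b\Bigr)+\log T.
\]
Since $w_-=1+O(b)$, this equals:
\begin{equation}\label{eq:covblock}
|\log(bT)|+\frac{\sigma(b)^2}2\log\frac{tb^2}{1/b+d}+\frac{w_-^2}2\log\frac{1/b+d}{1+d}+O(1).
\end{equation}
Thus Proposition~\ref{prop:max} applies with $R=O(1)$ and:
\[
\sigma_1=\sigma(b),\qquad\sigma_2=w_-,\qquad M_1=tb^3,\qquad M_2=2/b,\qquad v=|\log(bT)|.
\]
If $e=2$, the formal covariance is $\frac12\sigma(b)^2\log\frac{tb^3}{1+d}+O(1)$, and the proposition applies with the same $\sigma_1,M_1$ and with $M_2=1$, $v=0$.

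\medskip\noindent\emph{Upper bound.} Let $k_b\coloneqq bT$ if $b\geq1/T$, and $k_b\coloneqq\log\frac1{bT}$ otherwise. Then $v\leq k_b$. We claim that the centring $m$ of Proposition~\ref{prop:max} satisfies $m\leq m_e-ck_b+C$. We use Lemma~\ref{lem:weights}, the bounds~\eqref{eq:m} and $w_-\leq1$. If $b\geq1/T$, they give $m\leq m_e+3\kappa_e\log k_b-ck_b+C$. If $b<1/T$, they give $m\leq m_e-\frac32\kappa_ek_b+k_b+C$. The claim follows in both cases. Hence, for $y\geq1$,
\[
\Pro\Bigl(\max_{b,i,j}X_j^i\geq m_e+C+y\Bigr)\lesssim\sum_b(1+k_b)\exp\bigl(-c(y+k_b)\bigr)\lesssim\exp(-cy).
\]

\medskip\noindent\emph{Lower bound.} Take $b=1/T$. At a cost $O(1)$ we may replace the weights by $(1,p_e)$. By Lemma~\ref{lem:linear}$(i)$ there is a constant $A$ such that, if $|h-g_0(y_j)|\leq T$, all crossings of $h$ lie within $AT$ of $y_j$ or $y'_j$. By~\eqref{eq:lip}, and since $bT=1$, the right crossings then satisfy:
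\begin{equation}\label{eq:right}
\varsigma H(y_+)\geq\varsigma H(y'_j+\varsigma AT)-C.
\end{equation}

If $e=2$, the left crossings similarly satisfy $\varsigma H(y_-)\geq\varsigma H(y_j-\varsigma AT)-C$. Taking $h=g_0(y_j)$ we obtain:
\[
\sup(\varsigma H^*)\geq\max_j\varsigma\bigl(H(y_j-\varsigma AT)+H(y'_j+\varsigma AT)\bigr)-C.
\]
The right-hand side is $m_2+\OP(1)$ by Proposition~\ref{prop:max}$(ii)$.

If $e\geq3$, let $X_j\coloneqq\varsigma\bigl(H(y_j)+p_eH(y'_j+\varsigma AT)-\Xi\bigr)$. By~\eqref{eq:covblock} and Proposition~\ref{prop:max}$(ii)$ we have $\max X=m_e+\OP(1)$. We must control $H$ near the maximiser. For an integer $k$ with $|k|\leq AT+1$, adding $\pm(H(y_j+k)-H(y_j))$ to $X_j$ changes the formal covariance by $O(\log(2+|k|))$. By Proposition~\ref{prop:max}$(i)$ and a union bound over $k$, there is a tight variable $Z$ such that, for all $j$ and $k$,
\[
X_j+|H(y_j+k)-H(y_j)|\leq m_e+C\log(2+|k|)+Z.
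\]
Let $j$ maximise $X$ and take $h\coloneqq g(y_j)$. Every left crossing $y_-$ of $h$ then satisfies:
\[
c\,|y_--y_j|\leq|g_0(y_-)-g_0(y_j)|=|\Delta(y_-)-\Delta(y_j)|\leq C\log(2+|y_--y_j|)+\OP(1).
\]
So all left crossings are within $\OP(1)$ of $y_j$, and $H(y_-)=H(y_j)+\OP(1)$ uniformly over them. By~\eqref{eq:right} and Lemma~\ref{lem:linear}$(i)$, we conclude that $\varsigma H^*(F(h))\geq X_j+\varsigma\,\Xi-\OP(1)$.
\end{proof}

\subsection{First column and pointwise fluctuations}

Let $z_0$ be any point with $|z_0-x_0|\asymp\im z_0\asymp\sqrt t$, and set $\Xi_0\coloneqq H(z_0)$. Note that $\cov(\Xi_0,\Xi_0)=\frac14T+O(1)$.

\begin{proposition}\label{prop:column}
We have $\reg(\lambda)'_1=s_et+\frac e\pi\bigl(\Xi_0-\m(\sqrt t)\bigr)+\OP(1)$.
\end{proposition}

\begin{proof}
The minimum of $g$ is reached at an integer. By Lemma~\ref{lem:reg}, we thus have to prove that:
\[
\max_{j\in\Z}\Bigl(\Xi_0-H(j)-\frac\pi2\bigl(g_0(j)-h_0\bigr)\Bigr)=\m(\sqrt t)+\OP(1).
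\]
For $k\in\Z$, let $J_k$ be the set of integers in $[x_0+k\sqrt t,x_0+(k+1)\sqrt t)$. We have $g_0''\asymp1/t$ near $x_0$. By convexity and Lemma~\ref{lem:apriori}, with high probability only the sets $J_k$ with $|k|\leq C\sqrt T$ matter. On these we have $g_0-h_0\geq ck^2-C$, while $g_0-h_0=O(1)$ on $J_0$.

On $J_k$, the family $\Xi_0-H(j)$ has formal covariance $\frac12\log\frac{\sqrt t}{1+d}+O(\log(2+|k|))$. We apply Proposition~\ref{prop:max} with $\sigma_1=1$, $M_1=\sqrt t$, $M_2=1$ and $v=0$. Part $(ii)$ on $J_0$ gives the lower bound. Part $(i)$ and a union bound over $k$ give the upper bound.
\end{proof}

\begin{proposition}\label{prop:point}
Let $x$ be as in Theorem~\ref{th:B} and let $x_t=xt+O(1)$. Then $\sqrt{2/T}\,H^*(x_t)$ converges in law to the Gaussian of Theorem~\ref{th:B}.
\end{proposition}

\begin{proof}
Let $x_\pm$ and $w_\pm$ correspond to the level $g_0^*(xt)$. By Lemmas~\ref{lem:apriori} and~\ref{lem:linear}$(i)$, with high probability $x_t=F(h)$ with $h=g_0^*(xt)+O(T)$. The crossings of $h$ are then within $CT$ of $x_\pm$, and the weights at $h$ are $w_\pm+o(1/T)$.

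For an integer $k=O(T)$, the formal variance of $H(x_-+k)-H(x_-)$ is $O(\log T)$. By Corollary~\ref{cor:single}, \eqref{eq:tails} and a union bound, with high probability all these increments are $O(\log T)$. If $x_+<2t$ the same holds at $x_+$, so that $H^*(x_t)=w_-H(x_-)+w_+H(x_+)+O(\log T)$. The main term has formal variance $\frac12(w_-^2+w_+^2)T+O(1)$, and we conclude by Corollary~\ref{cor:single}. If $x_+>2t$, then $w_-=1$ and with high probability $H$ vanishes at the right crossings, since $\lambda'_1/t\to2$. We conclude in the same way.
\end{proof}

\subsection{Back to fixed size}\label{sub:depoisson}

As in~\cite{johansson}, we remove the Poissonisation by monotonicity.

\begin{proof}[Proof of Theorems~\ref{th:A}, \ref{th:B} and~\ref{th:C}]
Let $\lambda^{(0)}\subset\lambda^{(1)}\subset\cdots$ be the Plancherel growth process~\cite[Section 4]{kerov}, so that $\lambda^{(n)}$ has law $\Pl$. Let $\Pi$ be an independent Poisson process of rate $1$ and let $\lambda[s]\coloneqq\lambda^{(\Pi(s^2))}$. Take $t\coloneqq\sqrt n$. By Chebyshev's inequality, for fixed $A\geq1$ and $n$ large we have:
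\begin{equation}\label{eq:inclusion}
\lambda[t-A]\subseteq\lambda^{(n)}\subseteq\lambda[t+A],
\end{equation}
with probability at least $1-A^{-2}$. Moreover, $\Omega^{t\pm A}-\Omega^t$ and $\Omega_e^{t\pm A}-\Omega_e^t$ are $O(A)$ uniformly on $\R$. Since $\omega_{\reg(\lambda)}$ is non-decreasing in $\lambda$, Theorem~\ref{th:B} follows from Lemma~\ref{lem:reg} and Proposition~\ref{prop:point} at $t\pm A$, by letting $n$ and then $A$ tend to infinity.

For the other two theorems, choose $z_*$ and $z_0$ for the parameter $t$. They remain valid choices for $t\pm A$. Let $\Xi[s]$ be the variable $\Xi$ computed from $\lambda[s]$ and $\Omega^s$. The variable $\Xi[t+A]-\Xi[t]$ is at least $-CA$, and its mean is $O(1)$ by Corollary~\ref{cor:single}. It is therefore tight. The same holds for $\Xi[t]-\Xi[t-A]$, and for $\Xi_0$ in place of $\Xi$.

The supremum and the infimum of $\omega_{\reg(\lambda)}-\Omega_e^t$, as well as $\reg(\lambda)'_1$, are non-decreasing in $\lambda$. We apply Lemma~\ref{lem:reg} and Propositions~\ref{prop:sup} and~\ref{prop:column} at $t\pm A$. Since $A$ is arbitrary in~\eqref{eq:inclusion}, we obtain:
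\begin{align*}
\sup_\R\varsigma\bigl(\omega_{\reg(\lambda^{(n)})}-\Omega_e^t\bigr)&=\frac2\pi\bigl(m_e+\varsigma\,\Xi[t]\bigr)+\OP(1),\qquad\varsigma=\pm1,\\
\reg(\lambda^{(n)})'_1&=s_et+\frac e\pi\bigl(\Xi_0[t]-\m(\sqrt t)\bigr)+\OP(1).
\end{align*}
In particular $d_n=\frac2\pi(m_e+|\Xi[t]|)+\OP(1)$. By Corollary~\ref{cor:single}, in a suitable coupling we have $\Xi[t]=\sqrt{\log\log n}\,\xi_n+\OP(1)$ for $e\geq3$. In another one we have $\Xi_0[t]=\sqrt{(\log n)/8}\,\xi_n+\OP(1)$. It remains to note that, up to $O(1)$,
\begin{gather*}
\m(t/T^3)=\tfrac12\log n-\tfrac{15}4\log\log n,\qquad\m(T)=\log\log n-\tfrac34\log\log\log n,\\
\m(\sqrt t)=\tfrac14\log n-\tfrac34\log\log n.\qedhere
\end{gather*}
\end{proof}

\begin{example}
Solving~\eqref{eq:kappa} numerically gives:
\[
\begin{array}{c|cc}
e&\theta_e&\kappa_e\\\hline
2&3.142&1.414\\
3&1.654&1.156\\
4&1.209&1.136
\end{array}
\]
\end{example}

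\end{document}
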